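\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\title{Strongly aperiodic tile sets on homogeneous spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every connected homogeneous Riemannian manifold of dimension at least two has a strongly aperiodic tile set: finitely many unmarked compact shapes, not necessarily connected, that tile the manifold and whose tilings all have trivial symmetry group. In particular, every connected Lie group of dimension at least two has such a tile set, whether or not it contains a lattice.
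\end{abstract}

\section*{Introduction}

A finite set of shapes is aperiodic if it tiles a space but cannot tile it periodically. Berger found the first example, in the Euclidean plane~\cite{Berger}. In other spaces the notion splits in two. A weakly aperiodic tile set only excludes cocompact symmetry groups, while a strongly aperiodic one excludes every symmetry.

Which geometries have an aperiodic tile set? The question is discussed for general settings in Goodman-Strauss's survey~\cite{GS00}, and it has been answered one family at a time. Weakly aperiodic tile sets were built by Block and Weinberger on non-amenable covers of compact manifolds~\cite{BW}, and by Nowak and Weinberger on Nil and Sol, which completed the list of three-dimensional geometries~\cite{NW}. Mozes excluded all symmetries of infinite order in symmetric spaces of higher rank and in some of rank one~\cite{Mozes}, and Goodman-Strauss did so in real hyperbolic space~\cite{GS05}. Strongly aperiodic subshifts of finite type are also known on polycyclic groups~\cite{Jeandel} and hyperbolic groups~\cite{CGR} with one end. All these results concern spaces on which a discrete group acts cocompactly. Most Lie groups have no lattice, and for them it is not obvious what combinatorial structure could carry the local rules. Benedetti and Gambaudo point out this difficulty, for Delone sets of finite type in the homogeneous spaces of general connected Lie groups, in~\cite[Remark~2.2]{BG}.

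We answer the question, in its strong form and for unmarked tiles, for all homogeneous Riemannian manifolds other than the line and the circle. Our tiles may be disconnected. They may also slide along each other, so that the tilings need not have finite local complexity, and we make no claim about the finite type setting of~\cite{BG}. Sliding is what replaces the lattice. We cut the space into unbounded regions, each invariant under a subgroup, and arrange that no symmetry can permute them. Each region is then cut again, independently of its neighbors, until the regions are compact.

Section~\ref{section.tilings} sets up this induction. In Section~\ref{section.keys} we construct keys and locks, which impose local rules on regions while leaving them free to slide. Section~\ref{section.steps} contains the four steps of the induction, two of which use the arithmetic tiles of Kari~\cite{Kari96,Kari07}. We show in Section~\ref{section.main} that these four steps suffice for every Lie group.

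\section{Tilings of homogeneous spaces}
\label{section.tilings}

We first fix the geometric setting, and extend the notion of a tiling to unbounded regions.

\subsection{Homogeneous spaces and orbits}

Throughout, $M$ is a connected homogeneous Riemannian manifold of dimension $n\geq2$, and $I$ is its isometry group. We fix a connected closed subgroup $G$ of $I$ that is transitive on $M$, for instance the identity component. The group $I$ is a Lie group that acts properly, and the manifold, the metric and the action are real analytic. A \emph{copy} of $X\subseteq M$ is a set $\gamma X$ with $\gamma\in I$. It is a \emph{$G$-copy} if $\gamma\in G$.

Let $H$ be a closed subgroup of $G$. Its orbits are closed analytic submanifolds, and we write $\codim H$ for their smallest codimension. The group
$$\widehat H=\{\gamma\in I:\ \gamma x\in Hx\text{ for all }x\in M\}$$
preserves every $H$-invariant set, and it is normalized by every isometry that normalizes $H$. Suppose that $H$ is normal in a closed subgroup $L$ and that $L/H$ has no non-trivial compact subgroup. The stabilizers of points in $L$ are compact, so they lie in $H$. Therefore
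\begin{equation}\label{equation.quotient}
L\cap\widehat H=H\qquad\text{and}\qquad\codim H=\codim L+\dim(L/H).
\end{equation}

Let $O\neq M$ be an orbit of a connected closed subgroup. By the slice theorem there is $\rho(O)>0$ such that the exponential map is a diffeomorphism from the normal vectors $v$ with $|v|<\rho(O)$ onto the open $\rho(O)$-neighborhood of $O$, with $d(\exp v,O)=|v|$. For $0<r<\rho(O)$ we call
$$T(O,r)=\{x\in M:\ d(x,O)\leq r\}$$
a \emph{tube}. It is connected, and its boundary is a \emph{hypersurface}, by which we always mean a smooth embedded submanifold of codimension one.

\subsection{Tilings and symmetries}

A \emph{region} is a subset of $M$ that is the closure of its interior, and whose boundary is covered by countably many hypersurfaces. For regions $X$ and $Y$, let $X\wedge Y$ be the closure of $\inter X\cap\inter Y$, and let $X-Y$ be the closure of $(\inter X)\setminus Y$. These are regions, and so are locally finite unions of regions. For a closed subgroup $L$, an \emph{$L$-region} is a non-empty $L$-invariant region whose quotient by $L$ is compact. A \emph{tile} is a non-empty compact region.

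A \emph{tiling} of a region $X$ is a locally finite set of non-empty regions, its \emph{members}, that have disjoint interiors and union $X$. Local finiteness is automatic for copies of finitely many tiles. A \emph{symmetry} of a tiling is an element of $I$ that permutes its members. A finite set of tiles is \emph{strongly aperiodic} if $M$ has a tiling by copies of these tiles, and the identity is the only symmetry of any such tiling.

A Wang cube is a unit cube with colored facets. In a Wang tiling of $\Z^d$, adjacent cubes give the same color to their common facet.

\begin{theorem}[Berger~\cite{Berger}]\label{theorem.berger}
For each $d\geq2$ there is a finite set of Wang cubes that tiles $\Z^d$, such that no tiling is invariant under a non-zero translation.
\end{theorem}

Berger's theorem is the case $d=2$. For larger $d$ one superposes, for $2\leq i\leq d$, a planar tiling that depends only on the coordinates $1$ and $i$.

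\subsection{Admissible subgroups}

A closed subgroup $L$ of $G$ is \emph{admissible} if there is a finite set $\Reg$ of $L$-regions, called a \emph{witness}, with the following properties:
\begin{itemize}
\item $M$ has a tiling by $G$-copies of elements of $\Reg$;
\item in any tiling of $M$ by copies of elements of $\Reg$, every symmetry maps every member to itself.
\end{itemize}
The group $G$ is admissible, with witness $\{M\}$. A closed cocompact subgroup of an admissible group is admissible, with the same witness. Our goal is to reach the trivial group, and we pass to smaller subgroups as follows.

\begin{lemma}\label{lemma.refine}
Let $\Reg$ be a witness for $L$, and let $\Reg'$ be a finite set of $H$-regions. Suppose that
\begin{itemize}
\item[(A)] each element of $\Reg$ has a tiling by $G$-copies of elements of $\Reg'$;
\item[(B)] the members of any tiling of $M$ by copies of elements of $\Reg'$ can be partitioned into \emph{clusters}, so that symmetries permute the clusters and the union of each cluster is a copy of an element of $\Reg$;
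\item[(C)] a symmetry that preserves a cluster preserves each of its members.
\end{itemize}
Then $H$ is admissible.
\end{lemma}

\begin{proof}
Condition (A) gives a tiling of $M$ by $G$-copies. Given any tiling by copies of elements of $\Reg'$, the unions of the clusters form a tiling by copies of elements of $\Reg$. A symmetry of the first tiling is a symmetry of the second. So it preserves every cluster, and (C) applies.
\end{proof}

If $H$ is normal in $L$, then $L/H$ acts on the set of $H$-regions. We often use the same letter for an element of $L/H$ and for a lift of it.

\begin{lemma}\label{lemma.cell}
Let $\Lambda$ be a closed subgroup of $G$, and let $H$ be a connected closed normal subgroup of $\Lambda$ with $\Lambda/H\cong\Z^d$, $d\geq1$. For each $\Lambda$-region $X$ there is an $H$-region $C$ whose translates $qC$, $q\in\Lambda/H$, are distinct and tile $X$.
\end{lemma}

\begin{proof}
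For $x\in X$ the orbits $qHx$ are distinct, because the stabilizer of $x$ lies in $H$. They form a locally finite family by properness. So a thin tube around $Hx$ is disjoint from its other translates. By compactness there are finitely many such tubes $V_1,\dots,V_k$ whose translates cover $X$. Put
$$C=\bigcup_{i=1}^k\Big((X\wedge V_i)-\Lambda(V_1\cup\dots\cup V_{i-1})\Big).$$
Outside a closed nowhere dense set, each point of $X$ lies in $qC$ for exactly one $q$.
\end{proof}

\section{Keys and locks}
\label{section.keys}

It is classical that colors on tiles can be replaced by bumps and dents, see for instance~\cite{Golomb}. We need a version for regions that slide along the orbits of a group $H$. It has to determine the position of a neighbor up to $\widehat H$, although all isometries of $M$ are allowed.

\subsection{Definition and rigidity}

Let $H$ be a connected closed subgroup with $\codim H\geq2$. An \emph{$H$-key} is a region
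$$K=T(O,r)-\bigcup_{k=1}^mT(O_k,r_k),$$
where $O,O_1,\dots,O_m$ are orbits of $H$, $2r<\rho(O)$, and
\begin{itemize}
\item the \emph{islands} $T(O_k,r_k)$ are disjoint tubes inside $T(O,r/2)$, with $r_1>\dots>r_m$;
\item every isometry that preserves each of $O_1,\dots,O_m$ belongs to $\widehat H$.
\end{itemize}
The \emph{wall} of $K$ is $S=\partial T(O,r)$, its \emph{site} is $K^+=T(O,3r/2)$, and its \emph{lock} is $K^*=K^+-K$. So the lock consists of an outer collar and of the islands.

Two hypersurfaces are \emph{unrelated} if no non-empty open subset of one is a copy of an open subset of the other. Consider finitely many regions, each with a countable cover of its boundary by hypersurfaces. A finite family of keys is \emph{generic} for these regions if each wall is unrelated to these hypersurfaces, to the boundaries of all the islands, and to the other walls.

\begin{lemma}\label{lemma.keys}
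For $1\leq j\leq s$, let $H_j$ be a connected closed subgroup with $\codim H_j\geq2$, and let $U_j$ be a non-empty $H_j$-invariant open set. Given finitely many regions, there are $H_j$-keys $K_j$ with $K_j^+\subseteq U_j$ that are generic for them.
\end{lemma}

\begin{proof}
We first choose the islands of each key, and drop the index $j$. Take an orbit $O$ and $r_0>0$ with $4r_0<\rho(O)$ and $T(O,2r_0)\subseteq U$. Let $W=\inter T(O,r_0/2)$ and $x\in O$. For a finite set $\mathcal F$ of orbits in $W$ with $O\in\mathcal F$, let $\Gamma_{\mathcal F}$ be the group of isometries that preserve each of them. It is the product of $H$ with the stabilizer of $x$ in $\Gamma_{\mathcal F}$. These stabilizers are closed subgroups of a compact Lie group, so we can choose $\mathcal F$ for which the stabilizer is minimal. Then $\Gamma_{\mathcal F}$ preserves every orbit in $W$.

Let $\gamma\in\Gamma_{\mathcal F}$ and $y\in M\setminus O$, and let $c$ be a shortest unit speed geodesic from $O$ to $y$. For small $\varepsilon>0$ we have $c(\varepsilon)\in W$, so $\gamma c(\varepsilon)=hc(\varepsilon)$ for some $h\in H$. The geodesics $\gamma c$ and $hc$ leave $O$ orthogonally and meet at time $\varepsilon<\rho(O)$. Hence they coincide, and $\gamma y=hy$. This shows that $\Gamma_{\mathcal F}\subseteq\widehat H$. As islands we take thin tubes of distinct radii around the orbits in $\mathcal F$. Every $r\in[r_0,4r_0/3]$ now gives a key with site in $U$.

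It remains to choose the radii $r$. For a hypersurface $\Sigma$, let $F(\Sigma)$ be the set of $r>0$ such that, on some non-empty open subset of $\Sigma$ with a unit normal field $\nu$, the map $y\mapsto\exp_y(r\nu(y))$ has rank less than $n-1$ everywhere. This set is countable, because $\Sigma$ has a countable dense subset and focal points are isolated along each normal geodesic. For a wall of radius $r$ with its inward normal, the map takes values in $O$, which has dimension at most $n-2$. So the wall is unrelated to $\Sigma$ as soon as $r\notin F(\Sigma)$. We choose the radii one after the other, each time avoiding a countable set.
\end{proof}

Distinct orbits have disjoint tubes. So any finite number of $H$-keys can be given disjoint sites in the same invariant open set.

\begin{lemma}\label{lemma.rigid}
Let $K$ be an $H$-key and $\gamma\in I$. If $\gamma S\cap S$ has non-empty interior in $S$, then $\gamma O=O$. If moreover $\gamma K$ and $K^*$ have disjoint interiors, then $\gamma\in\widehat H$.
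\end{lemma}

\begin{proof}
Moving $S$ by the distance $r$ along its inward normal lowers the rank. Moving it along its outward normal does not, since $2r<\rho(O)$. So $S$ and $\gamma S$ have the same inward normal on their common open subset. The image of that subset is open in both $O$ and $\gamma O$. These are closed connected analytic submanifolds, so they are equal.

Under the second hypothesis each island $T(O_k,r_k)$, being connected, lies in some $T(\gamma O_l,r_l)$. Let $x\in O_k$ be at distance $\delta$ from $\gamma O_l$. The ball of radius $r_k$ around $x$ lies in $T(\gamma O_l,r_l)$, and by following a normal geodesic of $\gamma O_l$ through $x$ we get $\delta+r_k\leq r_l$. In particular $l\leq k$. Suppose by induction that $\gamma$ preserves the first $k-1$ islands. The islands are disjoint, so $l=k$ and $\delta=0$. Thus $O_k\subseteq\gamma O_k$, and equality holds since both are closed connected submanifolds of the same dimension. Hence $\gamma$ preserves each $O_k$, and $\gamma\in\widehat H$.
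\end{proof}

\subsection{Matching keys with locks}

Fix a generic family of $H_j$-keys $K_j$, with walls $S_j$. A region $P$ \emph{has key $j$ at $\gamma$} if $P\wedge\gamma K_j^+=\gamma K_j$, and it \emph{has lock $j$ at $\gamma$} if $P\wedge\gamma K_j^+=\gamma K_j^*$. Both conditions depend only on the coset $\gamma\widehat H_j$. We say that $P$ is \emph{keyed} if it comes with a countable list of such keys and locks, and $\partial P$ is covered by their walls together with countably many hypersurfaces unrelated to all the $S_j$. A copy of a keyed region is keyed.

\begin{lemma}\label{lemma.match}
\begin{itemize}
\item[(a)] If a keyed region has key $j$ at $\gamma$, then it has a listed key $j$ at an element of $\gamma\widehat H_j$. The same holds for locks.
\item[(b)] In a tiling of $M$ by keyed regions, some member has key $j$ at $\gamma$ if and only if some member has lock $j$ at $\gamma$.
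\end{itemize}
\end{lemma}

\begin{proof}
(a) The wall $\gamma S_j$ lies in the boundary of the region. By Baire's theorem, an open subset of it lies in one hypersurface of the cover. By genericity this is a listed wall $\gamma'S_j$ with the same $j$. Lemma~\ref{lemma.rigid} shows that the two walls and the two sites coincide. The region lies on only one side of this wall, so it has a key at both $\gamma$ and $\gamma'$, or a lock at both. In either case $\gamma K_j=\gamma'K_j$, and $\gamma^{-1}\gamma'\in\widehat H_j$ by Lemma~\ref{lemma.rigid}.

(b) Let a member $P$ have key or lock $j$ at $\gamma$. Then $\gamma S_j\subseteq\partial P$, so $\gamma S_j$ is covered by the boundaries of the other members. As before, one of them has a listed key or lock $j$ at some $\gamma'$, with the same wall and the same site. Two keys would overlap just inside the wall, and two locks just outside. So there is one key and one lock. Their interiors are disjoint, and Lemma~\ref{lemma.rigid} gives $\gamma^{-1}\gamma'\in\widehat H_j$.
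\end{proof}

\subsection{Local rules as shapes}
\label{subsection.rules}

Let $H$ be a connected closed normal subgroup of $L$ with $\codim H\geq2$, and suppose that $Q=L/H$ has no non-trivial compact subgroup. A \emph{rule} consists of the following data:
\begin{itemize}
\item a finite set $J$ of \emph{joints}, and for each joint a \emph{shift} $g_j\in Q$;
\item a finite set of \emph{labels} $w$, each being a pair $(\In(w),\Out(w))$ of non-empty subsets of $J$;
\item an $H$-region $C_w$ for each label, called its \emph{cell};
\item a non-empty $H$-invariant open set $U$ contained in all the cells, such that each $g_jU$ is disjoint from all the cells, and $g_jU\cap g_{j'}U=\emptyset$ whenever $g_j\neq g_{j'}$.
\end{itemize}
Choose $H$-keys $K_j$, $j\in J$, with disjoint sites in $U$ and generic for the cells. The \emph{pieces} of the rule are the $H$-regions
$$P_w=\Big(C_w-\bigcup_{j\in\In(w)}K_j\Big)\cup\bigcup_{j\in\Out(w)}g_jK_j.$$
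They are keyed, with listed locks at $1$ and listed keys at the $g_j$. We always use finitely many rules for the same $H$ at once. Their sets of joints are then taken to be disjoint, and all their keys are chosen as one family, generic for all their cells.

Consider a tiling of $M$ by copies of pieces. Draw an \emph{arrow} of type $j$ from a member $P$ to a member $P'$ if, for some $\gamma$, $P$ has key $j$ at $\gamma$ and $P'$ has lock $j$ at $\gamma$. Symmetries preserve the arrows and their types. A \emph{component} is a connected component of the resulting graph.

\begin{lemma}\label{lemma.positions}
The members of a component are copies of pieces of a single rule. There are an isometry $\gamma$ and an injective map $P\mapsto q(P)$ from the component to $Q$, called the \emph{position}, such that
\begin{itemize}
\item each member $P$ equals $\gamma\,q(P)P_w$ for some label $w$;
\item this member has one outgoing arrow of each type in $\Out(w)$, one incoming arrow of each type in $\In(w)$, and no other arrow;
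\item $q(P')=q(P)g_j$ for every arrow of type $j$ from $P$ to $P'$.
\end{itemize}
In particular, symmetries preserve labels.
\end{lemma}

\begin{proof}
Write each member as $P=\gamma_PP_{w(P)}$, once and for all. Lemma~\ref{lemma.match} gives the second assertion, and shows that $\gamma_{P'}\in\gamma_Pg_j\widehat H$ along an arrow of type $j$. Both ends of the arrow belong to the rule that owns $j$. Let $\gamma=\gamma_{P_0}$ for one member $P_0$ of the component. Since $L$ normalizes $\widehat H$, each member of the component satisfies $\gamma_P\in\gamma\,q(P)\widehat H$ for some $q(P)\in Q$, which is unique by~(\ref{equation.quotient}). This gives the first and third assertions. Two members with the same position $q$ both contain the non-empty open set $\gamma q\,(U\setminus\bigcup_jK_j)$, so they are equal.
\end{proof}

Inside a component, each key removed from a cell is supplied by a neighbor, and each key supplied has been removed. So the union of a component is the union of its cells $\gamma\,q(P)C_{w(P)}$.

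\section{From a group to a normal subgroup}
\label{section.steps}

We now show that admissibility passes from $L$ to a normal subgroup $H$ for four kinds of quotients $L/H$. In each proof, $\Reg$ is a witness for $L$. We describe the construction for one region $R\in\Reg$, and it is understood to be carried out for all of them at once.

\subsection{Balanced sequences}

We recall the arithmetic of~\cite{Kari96}. A \emph{digit} is an element of $\{1,2,3\}$, a \emph{multiplier} is an element of $\{2,\frac23\}$, and a \emph{carry} is an element of $\frac16\Z\cap[-3,3]$. Multiplication by $2$ on $(1,\frac32]$ and by $\frac23$ on $(\frac32,3]$ defines a bijection of $(1,3]$. We fix one of its orbits:
\begin{equation}\label{equation.orbit}
x_{k+1}=m_kx_k,\qquad x_k\in(1,3],\qquad k\in\Z.
\end{equation}
For $x\in(1,3]$, the \emph{balanced sequence} $B(x)$ is the sequence of digits
$$B_i(x)=\floor{(i+1)x}-\floor{ix},\qquad i\in\Z.$$
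For an arbitrary sequence $b=(b_i)_{i\in\Z}$ of digits, let
$$\mu(b)=\lim_{\ell\to\infty}\frac1\ell\max_{i\in\Z}\,(b_{i+1}+\dots+b_{i+\ell}).$$
The limit exists by subadditivity. It lies in $[1,3]$ and does not change when $b$ is shifted.

\begin{lemma}\label{lemma.kari}
Let $(\mu_k)_{k\in\Z}$ be a sequence in $[1,3]$ whose ratios $\mu_{k+1}/\mu_k$ are multipliers. Then the sequence of ratios is not periodic.
\end{lemma}

\begin{proof}
By unique factorization, the product of the ratios over a period would be different from $1$. Its powers would carry $\mu_0$ out of $[1,3]$.
\end{proof}

\subsection{The quotient $\Z^d$}

\begin{proposition}\label{proposition.lattice}
Let $L$ be admissible, and let $H$ be a connected closed normal subgroup with $\codim H\geq2$ and $L/H\cong\Z^d$, $d\geq2$. Then $H$ is admissible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma.cell}, $R$ is tiled by the $\Z^d$-translates of an $H$-region $C$. We use $C$ as the cell of every label, with $U=\inter C$. For each direction $i$ and each color $c$ in Theorem~\ref{theorem.berger}, there is a joint $(i,c)$ whose shift is the basis vector $e_i$. Each Wang cube gives a label, with $\In$ read on its $d$ lower facets and $\Out$ on its $d$ upper facets.

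A Wang tiling of $\Z^d$ gives a tiling of $R$ by translates of pieces, which is (A). We take the components as clusters. By Lemma~\ref{lemma.positions}, the positions in a component fill $\Z^d$ and the labels form a Wang tiling. Its union is $\gamma R$, which is (B). A symmetry that preserves the component preserves arrows and labels, so it acts on the positions as a translation that fixes this Wang tiling. The translation is zero, which is (C).
\end{proof}

\subsection{A line and a dilation}

For $\lambda>0$, let $\R^d\rtimes_\lambda\Z$ be the semidirect product generated by translations $\tau_v$, $v\in\R^d$, and by an element $t$ with $t\tau_vt^{-1}=\tau_{\lambda v}$. The next proof uses the binary tiling of the hyperbolic plane. Its carries between rows of different lengths are those of~\cite{Kari07,AK}.

\begin{proposition}\label{proposition.binary}
Let $L$ be admissible, and let $H$ be a connected closed normal subgroup with $\codim H\geq2$ and $L/H\cong\R\rtimes_{1/2}\Z$. Then $H$ is admissible.
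\end{proposition}

\begin{proof}
The preimage $N$ of $\R$ in $L$ is connected. Lemma~\ref{lemma.cell} gives an $N$-region $R_0$ such that the $t^kR_0$, $k\in\Z$, tile $R$. A second application gives an $H$-region $C$ such that the $\tau_iC$, $i\in\Z$, tile $R_0$. Every label has cell $C$, and $U=\inter C$.

A label is given by a multiplier $m$, a parity $\varepsilon\in\{0,1\}$, digits $b,c_0,c_1$ and carries $\kappa,\kappa'$ that satisfy
\begin{equation}\label{equation.binary}
\kappa'=\kappa+mb-\frac{c_0+c_1}2.
\end{equation}
Its joints are
$$\In=\{(\rightarrow,m,\varepsilon,\kappa),\ (\downarrow,\varepsilon,b)\},\qquad
\Out=\{(\rightarrow,m,1-\varepsilon,\kappa'),\ (\downarrow,0,c_0),\ (\downarrow,1,c_1)\}.$$
The joints marked $\rightarrow$ have shift $\tau_1$, and the joints $(\downarrow,\varepsilon,\cdot)$ have shift $t\tau_\varepsilon$. Note that $\tau_i\,t\tau_\varepsilon=t\tau_{2i+\varepsilon}$.

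For (A), use the orbit~(\ref{equation.orbit}). At position $t^k\tau_i$ we put the label with multiplier $m_k$, parity $i\bmod2$, and
$$b=B_i(x_k),\quad c_0=B_{2i}(x_{k+1}),\quad c_1=B_{2i+1}(x_{k+1}),\quad
\kappa=m_k\floor{ix_k}-\tfrac12\floor{2ix_{k+1}}.$$
The value of $\kappa'$ is given by the formula for $\kappa$ at $i+1$. These two numbers lie in $\frac16\Z\cap(-2,\frac12)$, relation~(\ref{equation.binary}) holds, and all joints match.

For (B) and (C), we take the components as clusters. The arrows $\rightarrow$ divide a component into \emph{rows}. A row occupies positions $q\tau_i$, $i\in\Z$, and has a single multiplier. The arrows $\downarrow$ that leave this row end at the positions $qt\tau_i$, $i\in\Z$. Positions are injective, so their endpoints form one whole row. Every member has exactly one incoming arrow $\downarrow$. Hence the component is a bi-infinite sequence of rows, and the cells of row $k$ tile $\gamma t^kR_0$. Its union is $\gamma R$.

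Summing~(\ref{equation.binary}) along intervals shows that, from one row to the next, the value of $\mu$ on the sequence of digits $b$ is multiplied by the multiplier of the first row. By Lemma~\ref{lemma.kari}, a symmetry that preserves the component cannot shift the sequence of rows. So it shifts row $k$ along itself by some integer $s_k$, and $s_{k+1}=2s_k$ for all $k\in\Z$. Each $s_k$ is divisible by all powers of $2$, and is therefore zero.
\end{proof}

\subsection{A plane and a dilation}

In Proposition~\ref{proposition.binary} consecutive rows fit together because the dilation factor is $\frac12$. We shall not always be free to choose that factor.

\begin{example}\label{example.spiral}
Let $s\in\R$ act on $\C$ by multiplication by $e^{(1+i\theta)s}$, where $\theta\neq0$. The group $\C\rtimes\R$ is not unimodular, so it has no lattice, and it has no quotient of dimension two. The elements of $\R$ that preserve the directions of $\C$ scale lengths by powers of $e^{\pi/\theta}$. For most $\theta$ this number is transcendental.
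\end{example}

To handle an arbitrary factor, we let consecutive layers slide along parallel rods. The rods on the two sides of a layer run in different directions, like the ridges of the Schmitt--Conway--Danzer tile~\cite{Danzer}, so their spacings can be chosen independently. Each rod holds a digit. Inside a layer, carries travel along the diagonals and compare the averages of the two families of digits. Diagonals are used in a similar way to synchronize two families of stripes in~\cite{FS}.

\begin{proposition}\label{proposition.layers}
Let $L$ be admissible, and let $H$ be a connected closed normal subgroup with $\codim H\geq3$ and $L/H\cong\R^2\rtimes_\lambda\Z$ for some $\lambda>0$. Then $H$ is admissible.
\end{proposition}

\begin{proof}
Let $N$, $H_1$ and $H_2$ be the preimages in $L$ of $\R^2$, $\R e_1$ and $\R e_2$. They are connected and normal, and $\codim H_i\geq2$ by~(\ref{equation.quotient}). For $i\in\{1,2\}$ put
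$$i'=3-i,\qquad u_i=\tau_{e_i},\qquad v_i=\tau_{\lambda e_{i'}},\qquad\text{so that}\qquad v_it=tu_{i'}.$$

\emph{Layers.} By Lemma~\ref{lemma.cell}, choose an $N$-region $R_0$ whose translates $t^kR_0$ tile $R$. Then choose $H_{i'}$-regions $A_i$ such that the strips $u_i^qA_i$, $q\in\Z$, tile $R_0$. For each digit $b$, choose an $H_{i'}$-key $K_{i,b}$, called a \emph{rod}, so that the three sites are disjoint and lie in $\inter A_i$. We take the family of all rods to be generic for the regions $R_0$. For two sequences $b$ and $c$ of digits, define the \emph{layer}
$$Y_i(b,c)=\Big(R_0-\bigcup_{q\in\Z}u_i^qK_{i,b_q}\Big)\cup\bigcup_{p\in\Z}v_i^ptK_{i',c_p}.$$
With respect to the family of rods it is a keyed region. Its listed locks are at the $u_i^q$, and its listed keys are at the $v_i^pt$, with sites inside $tR_0$.

\emph{The rule.} By Lemma~\ref{lemma.cell} again, choose $H$-regions $C_i$ and $D_{i,c}$ such that the $v_i^pC_i$ tile $A_i$ and the $u_i^qD_{i,c}$ tile $tK_{i',c}$. For digits $b$ and $c$ let
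$$C_{i,b,c}=(C_i-K_{i,b})\cup D_{i,c}.$$
Since $v_i$ preserves $K_{i,b}$, for any two sequences $b$ and $c$ we have:
\begin{equation}\label{equation.layer}
\text{the regions }v_i^pu_i^q\,C_{i,b_q,c_p},\ (p,q)\in\Z^2,\text{ tile }Y_i(b,c).
\end{equation}

We use one rule for each $i$. A label is given by a multiplier $m$, digits $b$ and $c$, a planar Wang tile $\omega$ from Theorem~\ref{theorem.berger}, and carries $\kappa,\kappa'$ that satisfy
\begin{equation}\label{equation.diagonal}
\kappa'=\kappa+mb-c.
\end{equation}
Its cell is $C_{i,b,c}$. It has one incoming and one outgoing joint for each of the following three shifts:
\begin{itemize}
\item the joints with shift $v_i$ record $m$, $b$, and the left (incoming) or right (outgoing) color of $\omega$;
\item the joints with shift $u_i$ record $m$, $c$, and the bottom (incoming) or top (outgoing) color of $\omega$;
\item the joints with shift $v_iu_i$ record $\kappa$ (incoming) or $\kappa'$ (outgoing).
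\end{itemize}
Let $U$ be $\inter C_i$ with the three rods $K_{i,b}$ removed. It is not empty, because the complement of the rods in $\inter A_i$ is non-empty, open and $v_i$-invariant.

\emph{Condition (A).} Suppose that $x$ and $mx$ lie in $(1,3]$. At position $v_i^pu_i^q$ put the digits $B_q(x)$ and $B_p(mx)$, the tile at $(p,q)$ of a fixed Wang tiling, and the carries $\kappa(p,q)$ and $\kappa(p+1,q+1)$, where
$$\kappa(p,q)=m\big(\floor{qx}-\floor{(q-p)x}\big)-\floor{pmx}\ \in\ \tfrac13\Z\cap(-2,3).$$
Relation~(\ref{equation.diagonal}) holds, so by~(\ref{equation.layer}) these pieces tile $Y_i(B(x),B(mx))$. Now let $i_k$ alternate between $1$ and $2$. Since $v_i^pt=tu_{i'}^p$, the layers $t^kY_{i_k}(B(x_k),B(x_{k+1}))$, $k\in\Z$, tile $R$.

\emph{Condition (B).} Consider any tiling by copies of pieces. By Lemma~\ref{lemma.positions}, a component occupies all the positions $v_i^pu_i^q$ for one value of $i$. Its multiplier $m$ is constant, its digit $b$ depends only on $q$, and its digit $c$ depends only on $p$. By~(\ref{equation.layer}) its union is a copy $Y=\gamma Y_i(b,c)$ of a layer, and we fix one such expression for each component. Summing~(\ref{equation.diagonal}) along the diagonal $p=q$ gives
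\begin{equation}\label{equation.mu}
\mu(c)=m\,\mu(b).
\end{equation}

These layers tile $M$, and we apply Lemma~\ref{lemma.match} to them with the family of rods. The key of $Y$ at $\gamma t$ lies in a lock of some layer $Y'$. The type of that key shows that $Y'$ comes from the same $R$ and has the form $\gamma'Y_{i'}(b',c')$, with $\gamma'u_{i'}^q\in\gamma t\widehat H_i$ for some $q$. Since $u_{i'}$ normalizes $\widehat H_i$, it follows that
$$\gamma'u_{i'}^{q+p}\in\gamma\,v_i^pt\,\widehat H_i\qquad\text{for all }p\in\Z.$$
So the key of $Y$ with index $p$ is the set $\gamma'u_{i'}^{q+p}K_{i',c_p}$. This set would be contained in $Y'$ if $b'_{q+p}\neq c_p$. Hence $b'$ is a shift of $c$, and the keys of $Y$ fill all the locks of $Y'$. We call $Y'$ the \emph{successor} of $Y$. Every lock is filled, so each layer is also the successor of exactly one layer.

A cluster consists of the members of a chain $(Y^k)_{k\in\Z}$ of successive layers. Symmetries preserve the successor relation, so they permute the clusters. We have seen that $\gamma'\in\gamma t\widehat N$. Hence the isometry $\gamma_k$ attached to $Y^k$ satisfies $\gamma_kR_0=\gamma_0t^kR_0$. The layers $Y^k$ are therefore distinct, and their union is $\gamma_0R$.

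\emph{Condition (C).} By~(\ref{equation.mu}) and Lemma~\ref{lemma.kari}, the multipliers along a chain are not periodic. So a symmetry that preserves a cluster preserves each of its components. It acts on the positions in a component as a translation that fixes a Wang tiling, and this translation is zero.
\end{proof}

\subsection{A single line}

Finitely many colors cannot force aperiodicity along a line. We use instead two parallel periodic structures with incommensurable periods.

\begin{proposition}\label{proposition.line}
The trivial group is admissible in each of the following cases:
\begin{itemize}
\item[(i)] $n\geq3$, and some closed subgroup $L=\{\tau_y:y\in\R\}\cong\R$ is admissible;
\item[(ii)] $M$ is a flat cylinder $\R\times\R/\ell\Z$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Here $\codim L=n-1\geq2$. For each $R\in\Reg$ choose an $L$-key $K$ with site in $\inter R$, so that these keys are generic for $\Reg$. Put $R_1=K$ and $R_2=R-K$, and let $a_1=1$ and $a_2=\sqrt2$. By Lemma~\ref{lemma.cell}, $R_i$ is tiled by the translates of a compact region $C_i$ under the powers of $\tau_{a_i}$. For each $i$ we use the rule for $H=\{1\}$ that has a single joint, with shift $\tau_{a_i}$, and a single label, with cell $C_i$. Let $P_i$ be its piece. Condition (A) is clear.

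In any tiling by copies of pieces, each component is a chain $(\gamma_i\tau_{ka_i}P_i)_{k\in\Z}$, with union $\gamma_iR_i$. These unions are keyed with respect to the $L$-keys. By Lemma~\ref{lemma.match} they come in pairs $\gamma_1R_1$, $\gamma_2R_2$ with $\delta=\gamma_1^{-1}\gamma_2\in\widehat L$. The two chains of a pair form a cluster, whose union is $\gamma_1R$. This is (B).

Let $g$ be a symmetry that preserves this cluster. The two chains have different joints, so $g$ shifts chain $i$ by some integer $s_i$. Fix $x\in M$. Since $P_i$ is compact, the distance from $g^k\gamma_ix$ to $\gamma_i\tau_{ks_ia_i}x$ is bounded independently of $k$. The distance from $g^k\gamma_1x$ to $g^k\gamma_2x$ is constant. So the distance from $\tau_{ks_1}x$ to $\delta\tau_{ks_2\sqrt2}\,x$ is bounded. Now $\delta$ restricts to an isometry of the curve $y\mapsto\tau_yx$, which has constant speed. Hence $\delta\tau_yx=\tau_{y_0\pm y}x$ for a constant $y_0$ and a constant sign. By properness $k(s_1\mp s_2\sqrt2)$ is bounded, so $s_1=s_2=0$. This is (C).

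(ii) The group $G$ contains the group $L$ of translations along the axis. Take $\Reg=\{M\}$, and let $R_1$ and $R_2$ be complementary strips parallel to the axis, of widths $\alpha$ and $\ell-\alpha$, with $\alpha/\ell$ irrational. Build the pieces $P_i$ as in (i). In any tiling, the unions of the components are strips whose widths add up to $\ell$. So there is exactly one strip of each kind, and the whole tiling is one cluster. Every isometry acts on the first coordinate by a map $y\mapsto y_0\pm y$. The argument above therefore gives $s_1=\pm s_2\sqrt2$ again.
\end{proof}

\section{Strong aperiodicity on every homogeneous space}
\label{section.main}

It remains to find a path from $G$ to the trivial group along the steps of Section~\ref{section.steps}. We use standard structure theory, for which we refer to~\cite{HN,Knapp}. Call a closed subgroup of $G$ \emph{reduced} if it is admissible, connected and solvable, and if it is either cocompact in $G$ or satisfies $\codim\geq2$.

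\begin{proposition}\label{proposition.solvable}
There is a reduced subgroup.
\end{proposition}

\begin{proof}
Let $\overline G$ be the quotient of $G$ by its radical. It is connected and semisimple, and its center is discrete and finitely generated. Let $Z\cong\Z^r$ have finite index in the center, and let $B$ be the solvable factor of an Iwasawa decomposition of $\overline G$. Then $B$ is simply connected, and $ZB\cong Z\times B$ is closed and cocompact in $\overline G$. Its preimage $P$ in $G$ is closed and cocompact, hence admissible. If $r=0$, then $P$ is reduced.

Suppose that $r\geq1$. Then $B$ is not trivial, since a connected semisimple group with compact adjoint group has finite center. So $B$ maps onto $\R$ with connected kernel. We obtain a surjective homomorphism $P\to\Z^r\times\R$ whose kernel $H$ is connected and solvable. No orbit of $P$ is open. Otherwise the identity component of $P$ would be transitive on $M$, and $P$ would have finitely many components because stabilizers are compact. By~(\ref{equation.quotient}) we get $\codim H\geq2$. Proposition~\ref{proposition.lattice}, applied to the preimage of $\Z^r\times\Z$, shows that $H$ is reduced.
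\end{proof}

\begin{proposition}\label{proposition.trivial}
The trivial group is admissible.
\end{proposition}

\begin{proof}
Let $L$ be a reduced subgroup of smallest dimension. We may assume that it is not trivial. Let $D$ be the closure of its commutator subgroup. It is connected and nilpotent, and $L/D\cong\R^a\times(\R/\Z)^b$ with $a+b\geq1$.

If $b\geq1$, the preimage of $\R^a$ is a connected cocompact subgroup of $L$ of smaller dimension. It is reduced, which contradicts minimality. If $a\geq2$, then $L$ maps onto $\R^2$. The kernel $H$ is connected since $\R^2$ is simply connected, and $\codim H\geq2$ by~(\ref{equation.quotient}). Proposition~\ref{proposition.lattice}, applied to the preimage of $\Z^2$, shows that $H$ is reduced. This is again a contradiction, so $L/D\cong\R$.

Suppose that $D$ is not compact. Its maximal compact subgroup is a characteristic central torus, and the quotient by this torus is a non-trivial simply connected nilpotent group. The abelianization of that quotient is a non-zero vector space, on which $L/D\cong\R$ acts linearly. Let $V$ be an irreducible quotient of this representation, and let $H$ be the kernel of $D\to V$. Then $H$ is normal in $L$ and $L/H\cong V\rtimes\R$. This group is simply connected, so $H$ is connected, and $\codim H\geq\dim V+1$ by~(\ref{equation.quotient}). There are two cases.
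\begin{itemize}
\item $V=\R$, and $s\in\R$ acts by $e^{zs}$ with $z$ real. We have $z\neq0$ because $a=1$. Choose $s$ with $e^{zs}=\frac12$, and apply Proposition~\ref{proposition.binary} to the preimage of $V\rtimes s\Z$.
\item $V=\C$, and $s\in\R$ acts by $e^{zs}$ with $z$ not real. For $s=2\pi/\operatorname{Im}z$, the number $\lambda=e^{zs}$ is real and positive. Apply Proposition~\ref{proposition.layers} to the preimage of $V\rtimes s\Z$.
\end{itemize}
In both cases $H$ is reduced, which contradicts minimality.

So $D$ is compact. A one-parameter subgroup of $L$ that maps isomorphically onto $L/D$ is closed and cocompact in $L$, hence admissible. If $n\geq3$, we conclude by Proposition~\ref{proposition.line}(i). If $n=2$, then $\codim L\leq1$, so $L$ is cocompact in $G$ and $M$ has two ends. The only homogeneous surfaces with two ends are the flat cylinders, and Proposition~\ref{proposition.line}(ii) applies.
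\end{proof}

A witness $\Reg$ for the trivial group consists of tiles. A symmetry of one of its tilings preserves each tile, but it could still act non-trivially inside the tiles. To prevent this, choose in the interior of each $R\in\Reg$ the site of a $\{1\}$-key $K_R$, so that these keys are generic for $\Reg$. Replace $R$ by the two tiles $K_R$ and $R-K_R$.

These tiles still tile $M$ by $G$-copies. By Lemma~\ref{lemma.match}, the members of any tiling by their copies come in pairs $\gamma K_R$, $\gamma(R-K_R)$. A symmetry $g$ permutes the pairs, so it preserves each pair because $\Reg$ is a witness. Only one member of a pair has a key, hence $g\gamma K_R=\gamma K_R$. This member then has its key at both $\gamma$ and $g\gamma$. Since $\widehat{\{1\}}=\{1\}$, Lemma~\ref{lemma.match}(a) gives $g=1$. We have proved the following.

\begin{theorem}\label{theorem.main}
Every connected homogeneous Riemannian manifold $M$ of dimension at least two has a strongly aperiodic tile set. More precisely, let $G$ be a connected closed transitive group of isometries of $M$. There is a finite set of tiles whose $G$-copies tile $M$, and such that no tiling of $M$ by isometric copies of these tiles is preserved by a non-trivial isometry.
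\end{theorem}

A connected Lie group is a closed transitive group of isometries of any of its left-invariant metrics. So we also obtain:

\begin{theorem}
Every connected Lie group of dimension at least two contains finitely many tiles whose left translates tile the group, and such that no tiling by these translates is invariant under a non-trivial left translation.
\end{theorem}

\end{document}
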